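\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,paralist,url}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mthm}{Main Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HA}{\mathscr{A}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Impossible triangles and non-minimality of 2-pseudoarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the complement of a $2$-pseudoarrangement, in the sense of Bj\"orner and Ziegler, need not be \emph{minimal}, and that the Lefschetz Hyperplane Theorem fails for such complements. We construct links of $n$ pseudocircles in $S^3$, cut out by uniform oriented matroids of rank~$4$, whose groups need at least a constant times $n^{3/2}$ generators, although their first Betti number is~$n$. For the proof, we twist the joints of a cubical grid of lines into impossible triangles, and find a compactly supported twisted cohomology class at each of many disjoint cubes. Thus the minimality theorems of Dimca--Papadima, Randell and Adiprasito do not extend to the oriented matroid setting, in contrast to Delucchi's theorem for Salvetti complexes.
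\end{abstract}

\section{Introduction}

A \emph{$2$-pseudoarrangement} is a finite family $\HA$ of codimension-two spheres in $S^d$, each the intersection of two members of one fixed arrangement of pseudospheres, such that all non-empty intersections within $\HA$ have even codimension. When the pseudospheres are great spheres, one obtains the \emph{linear} $2$-arrangements of Goresky and MacPherson~\cite{GM}, which include all central complex hyperplane arrangements. In general, the pseudospheres represent an arbitrary oriented matroid~\cite{FL}. This paper is about the complement $S^d\setminus\HA$ and its affine counterpart.

Bj\"orner and Ziegler~\cite[Sec.~8 \& 9]{BZ} introduced $2$-pseudoarrangements as the natural setting for a combinatorial theory of complex arrangements. The oriented matroid provides regular CW models for the complement, and the intersection lattice governs its homology just as in the linear case~\cite{BZ,ZZ}. One would like to know which finer properties of complex arrangements survive in this generality.

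A basic one is minimality. A space is \emph{minimal} if it has the homotopy type of a CW complex in which, for each $i$, the number of $i$-cells is the $i$-th Betti number. Dimca--Papadima~\cite{DP} and Randell~\cite{Ran} proved that complements of complex hyperplane arrangements are minimal. Salvetti--Settepanella~\cite{SS} gave a proof by discrete Morse theory for complexified real arrangements, and Adiprasito~\cite{Adi} proved minimality for all linear and affine $2$-arrangements.

Two results dispense with linearity. Delucchi~\cite{Del} showed that the Salvetti complex of \emph{every} oriented matroid is minimal. Adiprasito observed that the analogous arrangements of pseudospheres of any codimension $c\neq2$ have minimal complements~\cite[Sec.~1 \& A.2]{Adi}. These results leave one case, which to our knowledge has remained open:

\begin{problem}[Minimality]\label{prb:min}
Does every $2$-pseudoarrangement have a minimal complement?
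\end{problem}

In the linear case, minimality is deduced from a hyperplane theorem: the complement of an affine $2$-arrangement in $\R^d$ arises from a generic hyperplane section by attaching cells of dimension $\lceil d/2\rceil$~\cite{Adi}. For $d\ge3$, the section therefore carries the whole fundamental group.

\begin{problem}[Hyperplane sections]\label{prb:lef}
Is the fundamental group of the complement of a $2$-pseudoarrangement of dimension $d\ge 3$ carried by a generic pseudohyperplane section?
\end{problem}

The proof in~\cite{Adi} treats the vertices of a stratification in the order given by a linear function. Oriented matroids need not admit such orders, by the examples of Edmonds, Fukuda and Mandel~\cite[Ch.~10]{BLSWZ}. Delucchi's theorem suggests that this obstacle might be only technical. We show that it is not: both problems have a negative answer, by a wide margin.

\begin{mthm}\label{mthm:rank}
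For every $N\ge1$ there is a $2$-pseudoarrangement $\HA_N$ of $n=12N^2$ disjoint smooth circles in $S^3$, defined by a uniform oriented matroid of rank $4$, and a complex local system $\CC_\chi$ of rank one on its complement, such that
\[\dim H^1(S^3\setminus\HA_N;\CC_\chi)\ \ge\ 2N^3 .\]
In particular, $\pi_1(S^3\setminus\HA_N)$ needs at least $2N^3+1$ generators.

Moreover, $\HA_N$ restricts to an affine $2$-pseudoarrangement $\HA_N'$ of $n$ pseudolines in $\R^3$ with $\dim H^1(\R^3\setminus\HA_N';\CC_\chi)\ge N^3$, and $\pi_1(\R^3\setminus\HA_N')$ needs at least $N^3+1$ generators.
\end{mthm}

Both complements have first Betti number $n$. Hence the bound of twisted Betti numbers by ordinary ones, due to Cohen~\cite{Coh} for complex arrangements and valid for all minimal spaces, fails by an unbounded factor.

\begin{mcor}\label{mcor:min}
For every $d\ge3$, there are $2$-pseudoarrangements in $S^d$ and in $\R^d$ whose complements are not minimal. No regular CW model of these complements has a perfect discrete Morse function. In $S^3$, $432$ circles suffice.
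\end{mcor}

The restriction on $d$ is necessary, since for $d\le2$ one removes at most finitely many points. The hyperplane theorem fails for every choice of section:

\begin{mthm}\label{mthm:lef}
Let $N\ge12$. If $H\subset\R^3$ is any topological plane that meets each pseudoline of $\HA_N'$ at most once, then $\pi_1(H\setminus\HA_N')\to\pi_1(\R^3\setminus\HA_N')$ is not surjective. The same holds for $\HA_N$ and any $2$-sphere in $S^3$ that meets each of its circles at most twice.
\end{mthm}

The construction starts from a cubical grid of lines. Where three lines meet, we bend them into a Penrose triangle, along which one can walk around while always climbing. Eight such triangles, one at each corner of a cube, trap a twisted cohomology class. The number of cubes grows faster than the number of lines. We rely on the following ingredients:
\begin{compactitem}[$\circ$]
\item the grid with $n$ lines and on the order of $n^{3/2}$ joints, which Chazelle et al.~\cite{CEG} perturbed to produce many depth cycles among straight lines;
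\item a deformation of the six planes through a joint that keeps any three of them transversal, cf.\ Section~\ref{sec:twist}; it is inspired by the directed cycles in non-Euclidean oriented matroid programs~\cite[Ch.~10]{BLSWZ};
\item colorings of a tangle that are constant on its ends, which persist in every link containing the tangle; this idea goes back to Krebes~\cite{Kre} and Silver--Williams~\cite{SW}, cf.\ Lemma~\ref{lem:count};
\item an explicit coloring of this kind for the twisted cube, cf.\ Proposition~\ref{prp:cube}.
\end{compactitem}

\section{Preliminaries}

We collect here what we need about pseudospheres, local systems and link diagrams. We use the same symbol for an arrangement and for the union of its members.

\subsection{Pseudospheres and 2-pseudoarrangements}

A \emph{pseudosphere} in a topological sphere is the image of the equator under a homeomorphism from a round sphere. Its \emph{sides} are the images of the two closed hemispheres. For a family $(S_i)_{i\in I}$ and $A\subset I$, put $S_A:=\bigcap_{i\in A}S_i$. A finite family of pseudospheres in $S^d$ is an \emph{arrangement of pseudospheres}~\cite[Def.~5.1.3]{BLSWZ} if
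\begin{compactenum}[({A}1)]
\item every $S_A$ is a sphere, possibly empty, and
\item if $S_A\not\subset S_i$, then $S_A\cap S_i$ is a pseudosphere in $S_A$, whose sides are the intersections of $S_A$ with the sides of $S_i$.
\end{compactenum}
An arrangement of at least four pseudospheres in $S^3$, no four of which meet, represents a uniform oriented matroid of rank $4$~\cite[Thm.~5.2.1]{BLSWZ}.

\begin{definition}[cf.~{\cite[Sec.~8]{BZ}}]
Consider an arrangement of pseudospheres in $S^d$ that contains members $S_\ell^+$ and $S_\ell^-$ for each $\ell$ in a finite index set. The spheres $s_\ell:=S_\ell^+\cap S_\ell^-$ form a \emph{$2$-pseudoarrangement} if they are distinct, have codimension $2$, and all their non-empty intersections have even codimension. Restricting to an open side of a further member $S_0$, and identifying this side with $\R^d$, gives an \emph{affine} $2$-pseudoarrangement.
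\end{definition}

In $S^3$, the conditions simply say that the $s_\ell$ are pairwise disjoint circles.

We shall obtain pseudospheres as zero sets. Call a family of smooth functions $S^3\to\R$ \emph{transversal} if any at most three of them have linearly independent differentials at each of their common zeros. The routine proof of the next lemma is in the appendix.

\begin{lemma}\label{lem:def}
Let $G_i^s:S^3\to\R$, for $i$ in a finite set $I$, be odd functions that are smooth jointly in the point and in $s\in[0,1]$. Assume that the $G_i^0$ are restrictions of linear forms, and that $(G_i^s)_{i\in I}$ is transversal for every $s$. Then the zero sets of the $G_i^1$ form an arrangement of pseudospheres. Any two of them meet in a smooth circle, and any three in a pair of antipodal points.
\end{lemma}

\subsection{Local systems and resonant tangles}

Let $\pi$ be a group and $\chi:\pi\to\CC^\ast$ a non-trivial character. A \emph{cocycle} is a map $\zeta:\pi\to\CC$ with $\zeta(gg')=\zeta(g)+\chi(g)\zeta(g')$. Equivalently, sending $g$ to $x\mapsto\chi(g)x+\zeta(g)$ defines a homomorphism from $\pi$ to the affine group $\Aff(\CC)$. The \emph{coboundaries} $g\mapsto(\chi(g)-1)b$, $b\in\CC$, form a one-dimensional space of cocycles. The quotient is $H^1(\pi;\CC_\chi)$, which is also the twisted first cohomology of any connected manifold with fundamental group $\pi$. Since a cocycle is determined by its values on generators,
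\begin{equation}\label{eq:gen}
\pi\text{ is generated by $r$ elements}\quad\Longrightarrow\quad \dim H^1(\pi;\CC_\chi)\le r-1 .
\end{equation}

For the rest of the paper we fix
\[\omega:=e^{2\pi i/3},\qquad t:=1-\omega .\]
On the complement of an oriented link or tangle, $\chi$ denotes the character that sends every meridian to $t$. Here a \emph{tangle} $(U,T)$ is a non-empty finite union $T$ of disjoint, oriented, properly embedded smooth arcs in an oriented closed $3$-ball $U$.

\begin{definition}
A tangle $(U,T)$ is \emph{resonant} if, for a base point in $\partial U\setminus T$, there is a non-zero cocycle on $\pi_1(U\setminus T)$ that vanishes on the image of $\pi_1(\partial U\setminus T)$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $L\subset S^3$ be an oriented link, and let $W$ be $S^3$ or an open hemisphere. If $W$ contains $M\ge 1$ disjoint smooth balls $U_j$ such that each $(U_j,L\cap U_j)$ is a resonant tangle, then $\dim H^1(W\setminus L;\CC_\chi)\ge M$.
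\end{lemma}

\begin{proof}
Let $X_0$ be $W\setminus L$ with the interiors of the $U_j$ removed. It is connected, and so are the surfaces $\partial U_j\setminus L$. Join a base point to each of these surfaces by a path in $X_0$. By van Kampen's theorem, $\pi_1(W\setminus L)$ is the iterated pushout of $\pi_1(X_0)$ and the groups $\pi_1(U_j\setminus L)$ along the groups $\pi_1(\partial U_j\setminus L)$.

Let $\zeta_j$ be a cocycle that witnesses the resonance of the $j$-th tangle. For $b\in\CC^M$, the zero cocycle on $\pi_1(X_0)$ and the cocycles $b_j\zeta_j$ define compatible homomorphisms to $\Aff(\CC)$. They therefore combine to a cocycle $\zeta_b$ on $\pi_1(W\setminus L)$, which depends linearly on $b$.

Suppose that $\zeta_b$ is a coboundary. It vanishes on $\pi_1(X_0)$, where $\chi$ is non-trivial because $X_0$ contains a meridian. Hence $\zeta_b=0$. Pulling back to $\pi_1(U_j\setminus L)$ gives $b_j=0$ for all $j$.
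\end{proof}

\subsection{Diagrams on the sphere}\label{ssc:wirt}

Let $o\in\R^3$, and let $K\subset\R^3\setminus\{o\}$ be an oriented link whose radial projection from $o$ is a regular diagram on a sphere. At a crossing, the strand farther from $o$ is the \emph{over-strand}. We use the Wirtinger presentation~\cite[Sec.~3D]{Rol} of the fundamental group of $(\R^3\cup\{\infty\})\setminus K$, based at $\infty$. It has one generator for each arc of the diagram, namely a meridian joined radially to $\infty$. It has one relation
\begin{equation}\label{eq:wirt}
\mu_{\mathrm{right}}=\mu_{\mathrm{over}}\,\mu_{\mathrm{left}}\,\mu_{\mathrm{over}}^{-1}
\end{equation}
for each crossing. Here ``left'' and ``right'' denote the two under-arcs, according to their position relative to the oriented over-strand as seen from $\infty$. Reversing the convention for orienting meridians exchanges left and right in~\eqref{eq:wirt}. We fix the convention for which~\eqref{eq:wirt} holds as written.

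\section{Twisting a joint into an impossible triangle}\label{sec:twist}

This section is local. We take the three coordinate axes of $\R^3$, each given as the intersection of two planes, and deform the six planes near the origin. The outcome is Proposition~\ref{prp:twist}.

Indices $a$ lie in $\Z/3$. On $\R^3$, with coordinates $z=(z_1,z_2,z_3)$, define
\[\nu_a:=z_{a+1}-z_{a+2},\qquad \sigma_a:=2z_a-z_{a+1}-z_{a+2},\qquad h:=-(z_1+z_2+z_3).\]
Then $\nu_1+\nu_2+\nu_3=0$ and $\sigma_a=\nu_{a+2}-\nu_{a+1}$. We think of $h$ as the \emph{height}, and of $(\nu_1,\nu_2,\nu_3)$ as the \emph{projection} to a horizontal plane. For each $a$, the forms $(\sigma_a,\nu_a,h)$ are coordinates on $\R^3$, and
\begin{equation}\label{eq:det}
\det\frac{\partial(\sigma_a,\nu_a,h)}{\partial(z_1,z_2,z_3)}=-6 .
\end{equation}
For $\delta>0$ and $\tau\in[-\frac12,\frac12]$, put
\[\lambda_a^\pm(\tau):=\nu_a\pm\delta\,(h-\tau\sigma_a).\]
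The planes $\lambda_a^\pm(\tau)=0$ meet in the line $\nu_a=0$, $h=\tau\sigma_a$. For $\tau=-\frac12$ this is the $z_a$-axis, because
\begin{equation}\label{eq:planes}
\lambda_a^\pm(-\tfrac12)=(z_{a+1}-z_{a+2})\mp\tfrac{3\delta}{2}(z_{a+1}+z_{a+2}).
\end{equation}
As $\tau$ increases, the three lines become coplanar and then tilt to the other side. The six planes remain in general position throughout:

\begin{lemma}\label{lem:gp}
If $\delta$ is small, then for all $\tau\in[-\frac12,\frac12]$, any three of the six forms $\lambda_a^\pm(\tau)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that two of the forms have the same index $a$. They span the same space as $\nu_a$ and $h-\tau\sigma_a$. As $\delta\to0$, the third form tends to some $\nu_b$ with $b\ne a$, and $(\nu_a,\ h-\tau\sigma_a,\ \nu_b)$ is a basis.

Otherwise, the forms are $\lambda_a^{\theta_a}(\tau)$, $a=1,2,3$, with signs $\theta_a$. Replace the third by $\delta^{-1}$ times the sum of all three. As $\delta\to0$, the resulting triple tends to
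\[\Big(\nu_1,\ \ \nu_2,\ \ (\theta_1+\theta_2+\theta_3)\,h-\tau\textstyle\sum_a\theta_a\sigma_a\Big).\]
This is a basis, since $\theta_1+\theta_2+\theta_3$ is odd. In both cases the convergence is uniform in $\tau$.
\end{proof}

Fix such a $\delta$, and take it \emph{irrational}. We now let the slope $\tau$ vary slowly with the logarithm of the distance from the origin, and pull the three lines apart at the center. Choose smooth functions $\varphi:\R\to[-\frac12,\frac12]$ and $\psi:[0,\infty)\to[0,1]$ with
\[\varphi=\tfrac12\text{ on }(-\infty,-2],\quad \varphi=-\tfrac12\text{ on }[-1,\infty),\quad \psi=1\text{ on }[0,\tfrac12],\quad\psi=0\text{ on }[1,\infty).\]
For $\eps>0$, put $r:=e^{-2/\eps}$ and $\gamma:=\eps r$, and define the smooth functions
\[\tau(z):=\varphi(\eps\log|z|),\qquad c(z):=\gamma\,\psi(|z|/r),\]
where $\tau(0):=\frac12$. We have $(\tau,c)=(-\frac12,0)$ for $|z|\ge e^{-1/\eps}$, and $(\tau,c)=(\frac12,\gamma)$ for $|z|\le r/2$. Since $|d\tau|=O(\eps/|z|)$, we also have
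\begin{equation}\label{eq:small}
|\sigma_a|\,|d\tau|=O(\eps)\qquad\text{and}\qquad|dc|=O(\eps),
\end{equation}
uniformly on $\R^3$. Finally, for $s\in[0,1]$, set
\[\tau_s:=-\tfrac12+s\,(\tau+\tfrac12),\qquad f_a^{\pm,s}:=\nu_a+s\,c\pm\delta\,(h-\tau_s\sigma_a),\]
and let $C_a$ be the common zero set of $f_a^{+,1}$ and $f_a^{-,1}$.

\begin{prp}\label{prp:twist}
For all sufficiently small $\eps$, the following hold.
\begin{compactenum}[\rm(A)]
\item We have $f_a^{\pm,s}=\lambda_a^\pm(-\frac12)$ whenever $s=0$ or $|z|\ge e^{-1/\eps}$.
\item For every $s$, any three of the six functions $f_a^{\pm,s}$ have linearly independent differentials at every point.
\item The $C_a$ are disjoint smooth curves, and $C_a$ is parametrized by $\sigma_a$. Their projections cross exactly three times, transversally: for each $a$, the point $\sigma_a=3\gamma$ of $C_a$ lies above the point $\sigma_{a+1}=-3\gamma$ of $C_{a+1}$.
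\item At this crossing, the part $\sigma_{a+1}>-3\gamma$ of $C_{a+1}$ projects to the side of $C_a$ on which $\nu_a$ is larger.
\end{compactenum}
\end{prp}

\begin{proof}
Part (A) holds by construction. By~\eqref{eq:small}, the differential of $f_a^{\pm,s}$ at $z$ differs from the linear form $\lambda_a^\pm(\tau_s(z))$ by $O(\eps)$. So (B) follows from Lemma~\ref{lem:gp} and the compactness of $[-\frac12,\frac12]$.

The curve $C_a$ is given by the equations $\nu_a=-c$ and $h=\tau\sigma_a$. For fixed $\sigma_a$, the map $(\nu_a,h)\mapsto(-c,\tau\sigma_a)$ is a contraction by~\eqref{eq:small}. Hence $C_a$ is a smooth graph over the $\sigma_a$-axis, and in particular it projects injectively. All its points satisfy $|\nu_a|\le\gamma$ and $|h|\le|\sigma_a|/2$.

Suppose that points of two different curves have the same projection. Then two of the three coordinates $\nu_a$ are at most $\gamma$ in absolute value. It follows that both points have norm $O(\gamma)=O(\eps r)$, so they lie in the ball $|z|\le r/2$. In that ball, $C_a$ is the straight line
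\[\nu_a=-\gamma,\qquad h=\sigma_a/2 .\]
The projections of the lines with indices $a$ and $a+1$ cross at $\nu_a=\nu_{a+1}=-\gamma$, $\nu_{a+2}=2\gamma$. There $\sigma_a=3\gamma$ and $\sigma_{a+1}=-3\gamma$, so the heights are $\frac32\gamma$ on $C_a$ and $-\frac32\gamma$ on $C_{a+1}$. This proves (C). Along the line with index $a+1$ we have $\sigma_{a+1}=2\nu_a-\gamma$, which gives (D).
\end{proof}

Thus, coming in from the positive $z_a$-axis, the curve $C_a$ first passes over $C_{a+1}$ and then under $C_{a-1}$.

\section{Proof of Theorem~\ref{mthm:rank}}

We first define the arrangement, then analyze it near a single cube, and finally count cubes.

\subsection{The twisted grid}

Let $\Gamma:=\{0,1,\dots,2N-1\}^3\subset\R^3$, and consider the $n=12N^2$ lines that are parallel to a coordinate axis and meet $\Gamma$. By a \emph{cube} we mean one of the $N^3$ sets
\[Q=2m+[0,1]^3,\qquad m\in\{0,\dots,N-1\}^3 .\]
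Every point of $\Gamma$ is a corner of exactly one cube. Let $U_Q$ be the closed ball of radius $0.9$ about the center of $Q$. These balls are disjoint, $U_Q$ contains $Q$ in its interior, and $U_Q$ meets only the twelve lines spanned by the edges of $Q$.

Call $p\in\Gamma$ \emph{even} or \emph{odd} according to the parity of $|p|:=p_1+p_2+p_3$. Orient the line through $p$ in direction $e_a$ by the vector $(-1)^{p_{a+1}+p_{a+2}}e_a$. Then every edge of every cube points from its even corner to its odd corner.

\medskip
\noindent\textbf{The planes.} At $p\in\Gamma$, introduce the affine coordinates
\[y_a:=(-1)^{p_a}(x_a-p_a).\]
In them, the cube with corner $p$ is $[0,1]^3$. For the line $\ell$ through $p$ in direction $e_a$, let $f_\ell^\pm$ be the affine function $\lambda_a^\pm(-\frac12)$ of $y$. By~\eqref{eq:planes}, it involves only $y_{a+1}$ and $y_{a+2}$, so it depends on $\ell$ alone and not on the choice of $p\in\ell\cap\Gamma$. As $\delta$ is irrational, all integer points of the plane $f_\ell^\pm=0$ lie on $\ell$. Hence each $p\in\Gamma$ lies on exactly six of the $2n$ planes.

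Identify $\R^3$ with the hemisphere $x_0>0$ of $S^3$ by central projection, and orient $S^3$ accordingly. Let $F_\ell^\pm:S^3\to\R$ be the restriction of the homogenization of $f_\ell^\pm$. We add the function $F_0:=x_0$, and write $(F_i)_{i\in I}$ for all $2n+1$ functions.

\medskip
\noindent\textbf{The twists.} Near a corner $p$ of a cube $Q$, we use the projective chart
\[z:=\frac{y}{1+\frac23h(y)}.\]
Its derivative with respect to $y$ at $p$ is the identity. The denominator vanishes at the center $y=(\frac12,\frac12,\frac12)$ of $Q$. So in this chart the vertical lines are the rays from the center of $Q$, and the height $h(z)$ increases with the distance from the center. For the three lines $\ell$ through $p$ we have
\[F_\ell^\pm=\kappa_p\cdot\lambda_a^\pm(-\tfrac12)(z)\]
near $p$, where $e_a$ is the direction of $\ell$ and $\kappa_p$ is a smooth positive function.

Choose $\eta>0$ so small that the neighborhoods $B_p:=\{|z|\le\eta\}$ are disjoint, that $B_p$ lies in the interior of $U_Q$, and that only the six functions just named have zeros in $B_p$. Then choose $\eps$ small, so that Proposition~\ref{prp:twist} applies and $e^{-1/\eps}<\eta$.

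For $s\in[0,1]$, define $F_i^s$ as follows. In each $B_p$, replace the six functions $\kappa_p\lambda_a^\pm(-\frac12)$ by $\kappa_pf_a^{\pm,s}$. In each $-B_p$, make the corresponding change so that the functions stay odd. Change nothing else. By Proposition~\ref{prp:twist}(A), the $F_i^s$ are smooth, and $F_i^0=F_i$.

Let $T_Q$ be the intersection of $U_Q$ with the union of the curves $F_\ell^{+,1}=F_\ell^{-,1}=0$. It consists of the twelve lines of $Q$, with the three lines through each corner replaced there by the curves $C_a$. It is a tangle, oriented by the orientations of the lines.

\subsection{The tangle of a cube}

\begin{prp}\label{prp:cube}
If $\eps$ is small enough, every tangle $(U_Q,T_Q)$ is resonant.
\end{prp}

\begin{proof}
The proof has three steps: we draw a diagram of $T_Q$, close it up to a link, and color that link.

\medskip
\noindent\textbf{Step 1. The diagram.} Project radially from the center of $Q$ to $\partial Q$. Before the twists, each of the twelve lines meets $U_Q$ in an edge of $Q$, prolonged at both ends by a short \emph{stub}. The stub $y_a<0$, $y_{a+1}=y_{a+2}=0$ at a corner $p$ projects into the face $y_a=0$. Its image runs from $p$ along the diagonal of that face and stops before the midpoint. Thus the graph formed by the edges and the stubs projects injectively, and each face contains four stubs, one at each corner.

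The twists take place in the sets $|z|\le e^{-1/\eps}$. By injectivity and compactness, for small $\eps$ the rays through this set at $p$ meet the graph only inside $B_p$. Hence the crossings of the diagram of $T_Q$ are exactly those of Proposition~\ref{prp:twist}(C), three at each corner.

At a corner, the edge in direction $e_a$ lies on the side $\sigma_a>0$ of $C_a$. Following any strand through $U_Q$, we therefore meet an undercrossing, an overcrossing, the edge, an overcrossing and an undercrossing, in this order. Call the part between the two undercrossings an \emph{edge arc} of \emph{type} $a$, where $e_a$ is the direction of the edge. At every crossing, the over-strand is an edge arc of some type $a$. One under-arc is an edge arc of type $a+1$, and the other leads to a stub.

We claim that the edge arc of type $a+1$ always lies to the \emph{right} of the over-strand. At the corner $p$, the over-strand is oriented by increasing $(-1)^{|p|}\sigma_a$. The chart $z$ preserves or reverses the orientation of $\R^3$ according to the sign $(-1)^{|p|}$. By~\eqref{eq:det}, the coordinates
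\[\big((-1)^{|p|}\sigma_a,\ \nu_a,\ h\big)\]
are therefore negatively oriented, for either parity of $p$. The first of them points forward and the third points toward $\infty$, so $\nu_a$ increases to the right. The claim now follows from Proposition~\ref{prp:twist}(D).

\medskip
\noindent\textbf{Step 2. Closing up.} Strands enter $U_Q$ through the stubs at even corners and leave through those at odd corners. In each face of $Q$, split the four corners into two adjacent pairs. Join the ends of the corresponding stubs by two disjoint arcs in that face which otherwise miss the diagram. Lift these twelve arcs radially to arcs in the ball
\[U':=(\R^3\cup\{\infty\})\setminus\operatorname{int}U_Q ,\]
with their ends at the ends of $T_Q$.

We obtain an oriented link $K$ with $K\cap U_Q=T_Q$, whose diagram has no new crossings. The arcs of this diagram are the twelve edge arcs and twelve \emph{face arcs}, each containing two stubs. The part $K\cap U'$ consists of radial graphs over disjoint arcs. Hence $\pi_1(U'\setminus K,\infty)$ is generated by the Wirtinger meridians of the face arcs.

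\medskip
\noindent\textbf{Step 3. The coloring.} For $q\in\CC$, let $g_q\in\Aff(\CC)$ be the homothety $x\mapsto tx+(1-t)q$ with center $q$. Then $g_qg_{q'}g_q^{-1}=g_{g_q(q')}$. Assign
\[\text{face arcs}\ \longmapsto\ g_0,\qquad\qquad\text{edge arcs of type }a\ \longmapsto\ g_{\omega^a}.\]
By Step 1, every relation~\eqref{eq:wirt} becomes $g_{\omega^{a+1}}=g_{\omega^a}\,g_0\,g_{\omega^a}^{-1}$ for some $a$. This holds because
\[g_{\omega^a}(0)=(1-t)\,\omega^a=\omega^{a+1}.\]
So the assignment defines a homomorphism $\rho$ from the group of $K$ to $\Aff(\CC)$, with linear part~$\chi$.

Move the base point to $\partial U_Q$ along a path in $U'\setminus K$, and consider the cocycle $\zeta(g):=\rho(g)(0)$. By Step 2, it vanishes on $\pi_1(U'\setminus K)$, and hence on $\pi_1(\partial U_Q\setminus T_Q)$. If it also vanished on $\pi_1(U_Q\setminus T_Q)$, then by van Kampen's theorem the whole image of $\rho$ would fix $0$. But $g_{\omega^a}$ does not fix $0$. So the pullback of $\zeta$ to $\pi_1(U_Q\setminus T_Q)$ shows that the tangle is resonant.
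\end{proof}

\subsection{General position, and the count}

The family $(F_i^s)$ is not yet transversal, since the planes of the grid are in special position. We correct this by a perturbation too small to affect the tangles. For linear forms $\Lambda_i$ on $\R^4$, put
\[G_i^s:=F_i^s+\Lambda_i,\qquad i\in I,\ s\in[0,1].\]
We choose $\Lambda=(\Lambda_i)$ such that the following four conditions hold.

\begin{compactenum}[(1)]
\item \emph{For every $s$, the family $(G_i^s)$ is transversal at all points of the sets $\pm B_p$.}

For $\Lambda=0$, this follows from Proposition~\ref{prp:twist}(B) and the choice of $\eta$. The condition is open in $\Lambda$, as $B_p\times[0,1]$ is compact.

\item \emph{Every $U_Q$ lies in the hemisphere $W:=\{G_0^1>0\}$. The curves $G_\ell^{+,1}=G_\ell^{-,1}=0$ meet $U_Q$ in a tangle isotopic to $T_Q$.}

For $\Lambda=0$, twelve of these curves are cut out transversally in $U_Q$, are disjoint there, and are transversal to $\partial U_Q$. The others miss $U_Q$. So the condition holds for all small $\Lambda$.

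\item \emph{Any three of the linear forms $G_i^0=F_i+\Lambda_i$ are linearly independent.}

This holds for almost all $\Lambda$.

\item \emph{No four of the functions $G_i^1$ have a common zero.}

For a four-element set $A\subset I$, the map $(x,\Lambda)\mapsto(G_i^1(x))_{i\in A}$ is a submersion to $\R^4$. Its zero set has dimension one less than that of the space of all $\Lambda$. So the condition holds for almost all $\Lambda$.
\end{compactenum}

\medskip
\begin{proof}[\textbf{Proof of Theorem~\ref{mthm:rank}}]
Near any point outside the sets $\pm B_p$, we have $G_i^s=G_i^0$. By (1) and (3), the family $(G_i^s)$ is therefore transversal for every $s$. By Lemma~\ref{lem:def}, the zero sets $S_i$ of the $G_i^1$ form an arrangement of pseudospheres. By (4), it represents a uniform oriented matroid of rank $4$, and the $n$ circles
\[s_\ell:=S_\ell^+\cap S_\ell^-\]
are pairwise disjoint. Let $\HA_N$ consist of these circles, oriented by continuity from the lines $\ell$. Let $\HA_N'$ be its restriction to $W\cong\R^3$. Each circle meets $S_0=\partial W$ transversally in two points, so $\HA_N'$ consists of $n$ pseudolines.

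By (2) and Proposition~\ref{prp:cube}, $\HA_N$ meets each of the $N^3$ balls $U_Q\subset W$ in a resonant tangle. The antipodal map preserves the orientation of $S^3$. It acts freely on each circle $s_\ell$, so it also preserves the orientation of $s_\ell$. Hence $\HA_N$ meets each of the $N^3$ balls $-U_Q$ in a resonant tangle as well. Lemma~\ref{lem:count} gives
\[\dim H^1(S^3\setminus\HA_N;\CC_\chi)\ge2N^3\qquad\text{and}\qquad\dim H^1(W\setminus\HA_N';\CC_\chi)\ge N^3 .\]
The bounds on the number of generators follow from~\eqref{eq:gen}.
\end{proof}

\section{Proofs of Corollary~\ref{mcor:min} and Theorem~\ref{mthm:lef}}

\begin{proof}[\textbf{Proof of Corollary~\ref{mcor:min}}]
The link $\HA_N$ has $n$ components, and the one-point compactification of $\HA_N'$ is a wedge of $n$ circles. By Alexander duality, both complements are connected and have first Betti number $n=12N^2$.

A minimal model for either of them would have one vertex and $n$ edges, so its fundamental group would be generated by $n$ elements. Theorem~\ref{mthm:rank} rules this out in $S^3$ for $N\ge6$, and in $\R^3$ for $N\ge12$. For $N=6$ we have $n=432$, while at least $433$ generators are needed.

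For $d>3$, write $S^d=S^3\ast S^{d-4}$, and replace each $S_i$ by the join $S_i\ast S^{d-4}$. This is again an arrangement of pseudospheres. Any two or more of the spheres $s_\ell\ast S^{d-4}$ meet in $S^{d-4}$, which has codimension $4$. So we obtain a $2$-pseudoarrangement in $S^d$ and, using $S_0\ast S^{d-4}$, an affine one in $\R^d$. Their complements are the products of the former complements with $\R^{d-3}$, and so they are not minimal.

Finally, a regular CW complex with a perfect discrete Morse function is minimal, by Forman's theorem~\cite[Cor.~3.5]{For}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{mthm:lef}}]
The fundamental group of a plane with at most $n$ punctures is generated by $n$ elements, and $n=12N^2<N^3+1$ for $N\ge12$. That of a $2$-sphere with at most $2n$ punctures is generated by $2n$ elements, and $2n<2N^3+1$. In neither case can it map onto the group of the complement, by Theorem~\ref{mthm:rank}.
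\end{proof}

\begin{rem}[Distance from linear arrangements]
Each circle of $\HA_N$ meets exactly $2N$ of the balls $\pm U_Q$. If $N\ge 6$ and we delete any $k\le N^2-6N$ circles, then at least $2N^3-2Nk\ge n$ resonant tangles are left untouched. By Lemma~\ref{lem:count} and~\eqref{eq:gen}, the remaining arrangement still has a non-minimal complement. Since linear $2$-arrangements have minimal complements~\cite{Adi}, one must delete at least $(\frac1{12}-o(1))\,n$ of the circles to obtain a link homeomorphic to a linear one.
\end{rem}

\begin{rem}[What remains open]
Our construction does not control the signs of the linking numbers. It therefore does not decide Problem~\ref{prb:min} for the subclass given by Ziegler's complex matroids~\cite{Zie}, which satisfy an additional positivity condition. Nor do we know the largest number of generators that the group of a $2$-pseudoarrangement of $n$ circles in $S^3$ can require. The models of~\cite{BZ} have $O(n^3)$ cells, and Theorem~\ref{mthm:rank} gives a lower bound of order $n^{3/2}$.
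\end{rem}

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:def}}

Fix $A\subset I$ with $|A|\le3$. We construct a diffeomorphism of $S^3$ that carries the zero set and the sides of $G_i^0$ to those of $G_i^1$, for all $i\in A$ simultaneously. To this end, we look for a time-dependent vector field $V$ on $S^3$ such that
\begin{equation}\tag{$\ast$}\label{eq:field}
\partial_sG_i^s+dG_i^s(V)=0\quad\text{wherever }G_i^s=0,\qquad\text{for each }i\in A.
\end{equation}
Given $(x,s)\in S^3\times[0,1]$, let $A'\subset A$ index the functions that vanish there. In a neighborhood of $(x,s)$, the differentials $dG_i^s$, $i\in A'$, are independent, and the other functions indexed by $A$ have no zeros. So~\eqref{eq:field} has a smooth solution in that neighborhood. The condition is affine in $V$, so a partition of unity gives a global solution. The field $\partial_s+V$ is tangent to each hypersurface $\{G_i^s=0\}\subset S^3\times[0,1]$, $i\in A$. Its flow thus preserves these hypersurfaces and their sides, and yields the required diffeomorphism.

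By transversality at $s=0$, the linear forms $G_i^0$, $i\in A$, are independent. Hence any at most three of the zero sets $S_i$ of the $G_i^1$, together with their sides, are diffeomorphic to coordinate great spheres. This shows that each $S_i$ is a pseudosphere. It also proves (A1) for $|A|\le3$ and (A2) for $|A|\le2$.

If $|A|=3$, then $S_A$ consists of two points, which are antipodal because the functions are odd. So for $|A|\ge3$, the set $S_A$ is empty or an antipodal pair, which completes (A1). If such a pair is not contained in $S_i$, then the odd function $G_i^1$ takes non-zero values of opposite signs on it. This completes (A2). \qed

\end{document}
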